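\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage{fullpage}
\usepackage{setspace}
\usepackage{hyperref}
\hypersetup{colorlinks=true, citecolor=blue, linkcolor=blue}
\setcitestyle{round}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ov}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Pf}{\mathbf{P}}

\onehalfspace

\begin{document}

\title{The Responsiveness Threshold for Acyclic Voting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how responsive a voting rule can be if it satisfies the Independence of Irrelevant Alternatives and the Pareto principle, always leaves some candidate undefeated, and makes no voter a vetoer. A rule satisfies $r$-Tie Break if no tie between two candidates survives a preference reversal, in the same direction, by $r$ or more voters. We prove that with $n$ voters and $m\geq 3$ candidates, these five axioms are consistent if and only if $r\geq n-\lfloor n/m\rfloor-\lceil n/m\rceil$. Earlier impossibility theorems, from Mas-Colell and Sonnenschein to Duggan, reach roughly $r=n/3$ in general and $r=n-2$ when there are very many candidates. Our theorem closes the gap between these extremes. The threshold is attained by an acyclic supermajority rule, while the impossibility assumes neither anonymity, neutrality, nor monotonicity.
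\end{abstract}

\tableofcontents

\section{Introduction}\label{Intro}

In a study of the limits of acyclic voting, John Duggan \citeyearpar{Duggan2016} showed that a rule satisfying Arrow's independence and Pareto axioms must produce cycles or hand some voter a veto, as soon as ``a preference reversal in the same direction by roughly one third of all voters is sufficient to break social indifference.'' The principle at stake is easy to state for any number $r$ of voters.
\begin{itemize}
\item[] $r$-Tie Break: if candidates $x$ and $y$ are tied, and then $r$ or more voters switch from preferring $y$ to preferring $x$, while no one else changes their view of the pair, then $x$ and $y$ are no longer tied.
\end{itemize}
\noindent The larger $r$ is, the less this asks. Yet the familiar way of avoiding cycles, namely requiring a supermajority, violates the principle even for quite large $r$.

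\begin{example}\label{Ex99}
An assembly of 99 members must choose among four candidates. Let one candidate defeat another when at most 24 members object. There can be no cycle of defeats, since every member objects to at least one step of a cycle, and $4\cdot 24<99$. But two candidates are then tied whenever the first has between 25 and 74 supporters. So 49 members can change sides with no effect, and the rule satisfies $r$-Tie Break only for $r\geq 50$.
\end{example}

One might hope to do better by treating the candidates or the voters unequally. Sometimes one can.

\begin{example}\label{Ex100}
With 100 members and four candidates, a uniform quota can still allow only 24 objections, and the resulting rule needs $r\geq 51$. Now order the candidates by seniority, and let a senior candidate defeat a junior one despite 25 objections. Cycles remain impossible, and $r=50$ suffices. Alternatively, we can allow 25 objecting votes on every pair and give the chair two votes. Again there are no cycles, and $r=50$ suffices.
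\end{example}

How far can such devices be pushed? Arrow's independence axiom permits a different rule for each pair of candidates, and each of these rules may depend in an arbitrary way on the identities of the voters. The classical bounds for supermajority rules (\citealt{Craven1971}, \citealt{Ferejohn1974}) and simple games (\citealt{Nakamura1979}) do not cover such rules, and neither does the veto theorem of Blau and Deb \citeyearpar{Blau1977}, which assumes neutrality and monotonicity.

The results that do cover them begin with Mas-Colell and Sonnenschein \citeyearpar{MasColell1972}, who showed that the acyclic version of Arrow's problem \citeyearpar{Arrow1963} forces a vetoer when a single voter can always break a tie. Schwartz \citeyearpar{Schwartz1986} weakened the responsiveness assumption. Duggan \citeyearpar{Duggan2016} weakened it to roughly $r=n/3$, where $n$ is the number of voters, and to $r=n-2$ when the set of candidates is large. Between these extremes there remains a wide gap. For the assembly of Example \ref{Ex99}, the range from about 33 to 49 is undecided by these bounds. With ten candidates, the range extends to 79.

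In this paper, we close the gap. For $m\geq 3$ candidates and $n\geq 2$ voters, let
\[\rho(m,n)=n-\lfloor n/m\rfloor-\lceil n/m\rceil .\]
Our main result (Theorem \ref{Main}) is that $r$-Tie Break is consistent with the other axioms if and only if $r\geq\rho(m,n)$. Thus no unequal treatment of voters or candidates, however elaborate, improves on the rules in Examples \ref{Ex99} and \ref{Ex100}. The cases of three candidates and of very many candidates are essentially Duggan's. As far as we know, the threshold for $4\leq m\leq n$ is new. In addition, the impossibility does not need full acyclicity. It is enough that some candidate is always undefeated.

Section \ref{Prelim} fixes the framework, Section \ref{QuotaSection} defines the rule that attains the threshold, and Section \ref{Axioms} states the axioms. Section \ref{Threshold} proves the main theorem. Its core is a combinatorial result (Theorem \ref{Partition}) that divides the electorate among the steps of a cycle, so that each part is too weak to block its step. Section \ref{Escape} examines what happens when the axioms are relaxed.

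\section{Collective choice rules}\label{Prelim}

Fix a set $V=\{1,\dots,n\}$ of voters with $n\geq 2$ and a set $X$ of $m\geq 3$ candidates. A \textit{profile} $\Pf$ assigns to each voter $i$ a \textit{ballot} $\Pf_i$, and $x\Pf_iy$ means that $i$ ranks $x$ strictly above $y$. Ballots are drawn either from the set of all strict linear orders on $X$ or from the set of all strict weak orders on $X$, which allow indifference. Every result below holds for both domains.

\begin{definition}
A \textit{collective choice rule} (CCR) is a function $f$ that assigns to each profile $\Pf$ an asymmetric relation $f(\Pf)$ on $X$. If $(x,y)\in f(\Pf)$, then $x$ \textit{defeats} $y$ in $\Pf$. Two distinct candidates are \textit{tied} in $\Pf$ if neither defeats the other.
\end{definition}

\begin{definition}
An \textit{arc} is an ordered pair $e=(x,y)$ of distinct candidates, and its \textit{reverse} is $\bar e=(y,x)$. Voter $i$ \textit{supports} $e$ if $x\Pf_iy$ and \textit{opposes} $e$ if $y\Pf_ix$. A \textit{cycle} of length $\ell\geq 2$ is a set of arcs $(x_1,x_2),\dots,(x_\ell,x_1)$ with $x_1,\dots,x_\ell$ distinct. A \textit{tour} is a cycle of length $m$. A \textit{defeat cycle} (resp.~\textit{defeat tour}) in $\Pf$ is a cycle (resp.~tour) contained in $f(\Pf)$. The CCR $f$ is \textit{acyclic} if no profile has a defeat cycle.
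\end{definition}

No ballot supports every arc of a tour, and none opposes every arc. The following lemma says that all other patterns of support and opposition occur.

\begin{lemma}\label{Realize}
Label each arc of a tour `support' or `oppose', using both labels. Then some linear ballot agrees with the labels. If instead one arc is labeled `indifferent', and both of the other labels occur on the remaining arcs, then some strict weak order agrees with the labels.
\end{lemma}

\begin{proof}
Direct each edge of the tour from the candidate who is to be ranked higher to the other. Since both labels occur, the resulting orientation is not a directed cycle. Hence it is acyclic and extends to a linear order. For the second claim, merge the two ends of the indifferent arc and apply the same argument.
\end{proof}

\section{Quota rules}\label{QuotaSection}

Fix a linear order $\lhd$ on $X$. The \textit{strict version} of a ballot is the linear order obtained by resolving its indifferences according to $\lhd$.

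\begin{definition}\label{QuotaDef}
A \textit{quota} is a function $q$ from arcs to nonnegative integers whose sum over any cycle is less than $n$. According to the \textit{quota rule} $f_q$, candidate $x$ defeats $y$ if and only if at most $q(x,y)$ voters rank $y$ above $x$ in the strict versions of their ballots.
\end{definition}

\begin{lemma}\label{QuotaAcyclic}
Every quota rule is an acyclic CCR.
\end{lemma}

\begin{proof}
Each linear ballot opposes some arc of any given cycle. So the sum of $q$ over a defeat cycle would be at least $n$. The case of cycles of length two gives asymmetry.
\end{proof}

The quota that attains our threshold generalizes the seniority rule of Example \ref{Ex100}.

\begin{definition}
If $m\leq n$, the \textit{critical quota} is given by
\[q^*(x,y)=\begin{cases}\lfloor n/m\rfloor & \text{if } x\lhd y\\ \lceil n/m\rceil-1 & \text{otherwise.}\end{cases}\]
If $m>n$, let $q^*$ be $1$ on one arc and $0$ on all others.
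\end{definition}

Let us check that $q^*$ is a quota. For $m>n$, this holds because $n\geq 2$. For $m\leq n$, the second value of $q^*$ is at most the first, and every cycle has an arc that runs against $\lhd$. So the sum over a cycle is at most $(m-1)\lfloor n/m\rfloor+\lceil n/m\rceil-1\leq n-1$. In both cases, every arc $e$ satisfies
\begin{equation}\label{QuotaSum}
q^*(e)+q^*(\bar e)\geq \lfloor n/m\rfloor+\lceil n/m\rceil-1=n-\rho(m,n)-1.
\end{equation}
When $m<n$ and $m$ does not divide $n$, the two values of $q^*$ coincide, and on linear ballots $f_{q^*}$ is an ordinary supermajority rule.

\section{Axioms}\label{Axioms}

We consider five axioms. The first four are standard (Section \ref{Standard}), and the fifth carries the parameter whose exact range we seek (Section \ref{TieBreak}).

\subsection{Standard axioms}\label{Standard}

Two axioms come from \citealt{Arrow1963}:
\begin{enumerate}
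\item[A1.] Independence of Irrelevant Alternatives (IIA): if each voter compares $x$ and $y$ in the same way in $\Pf$ and $\Pf'$, then $x$ defeats $y$ in $\Pf$ if and only if $x$ defeats $y$ in $\Pf'$.
\item[A2.] Pareto: if every voter ranks $x$ above $y$ in $\Pf$, then $x$ defeats $y$ in $\Pf$.
\end{enumerate}
In place of acyclicity, we use a weaker axiom of Holliday and Pacuit \citeyearpar{Holliday2021}, who observe that it suffices for the veto theorem of \citealt{Blau1977}:
\begin{enumerate}
\item[A3.] Availability: every profile has an undefeated candidate.
\end{enumerate}
Say that voter $i$ \textit{has a veto on} the arc $(x,y)$ if $x$ never defeats $y$ in a profile in which $i$ opposes $(x,y)$. A \textit{vetoer}, also called a weak dictator, is a voter who has a veto on every arc.
\begin{enumerate}
\item[A4.] No Vetoer: no voter is a vetoer.
\end{enumerate}
This is a mild demand. When $m>n$, Blair and Pollak \citeyearpar{Blair1982} show that any acyclic CCR satisfying A1 and A2 gives some voter a veto on many arcs, but A4 can be met by sparing a single arc.

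\begin{proposition}\label{QuotaStandard}
The rule $f_{q^*}$ satisfies A1--A4.
\end{proposition}

\begin{proof}
IIA and Pareto are immediate, and Availability follows from Lemma \ref{QuotaAcyclic}. Some arc has $q^*(e)\geq 1$, and no voter has a veto on that arc.
\end{proof}

\subsection{Tie Break}\label{TieBreak}

Let $r\geq 1$. Call $\Pf'$ an \textit{$r$-reversal of $\Pf$ toward $x$ and against $y$} if there is a set $G$ of at least $r$ voters such that each $i\in G$ has $y\Pf_ix$ and $x\Pf'_iy$, while each $i\notin G$ compares $x$ and $y$ in the same way in the two profiles. Following \citealt{Duggan2016}, we ask that such reversals break ties:
\begin{enumerate}
\item[A5.] $r$-Tie Break: if $x$ and $y$ are tied in $\Pf$, and $\Pf'$ is an $r$-reversal of $\Pf$ toward $x$ and against $y$, then $x$ and $y$ are not tied in $\Pf'$.
\end{enumerate}
As stated, the axiom does not even require that the tie be broken in favor of $x$. A stronger version, closer to the positive responsiveness of May \citeyearpar{May1952}, is the following:
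\begin{itemize}
\item $r$-Responsiveness: if $y$ does not defeat $x$ in $\Pf$, and $\Pf'$ is an $r$-reversal of $\Pf$ toward $x$ and against $y$, then $x$ defeats $y$ in $\Pf'$.
\end{itemize}
We prove impossibility for the weak version and possibility for the strong one. Hence the threshold is the same for both, and for any formulation in between.

\begin{proposition}\label{QuotaResponsive}
If $r\geq\rho(m,n)$, then $f_{q^*}$ satisfies $r$-Responsiveness.
\end{proposition}

\begin{proof}
Pass to the strict versions of the ballots. If $y$ does not defeat $x$ in $\Pf$, then at least $q^*(y,x)+1$ voters rank $x$ above $y$. After the reversal, at most $n-r-q^*(y,x)-1$ voters rank $y$ above $x$. By (\ref{QuotaSum}), this number is at most $q^*(x,y)$.
\end{proof}

\section{The threshold}\label{Threshold}

We are now ready to state the main result.

\begin{theorem}\label{Main}
Let $m\geq 3$, $n\geq 2$, and $r\geq 1$. There is a CCR satisfying IIA, Pareto, Availability, No Vetoer, and $r$-Tie Break if and only if $r\geq\rho(m,n)$. More precisely:
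\begin{enumerate}
\item\label{Main1} If $r\geq\rho(m,n)$, then $f_{q^*}$ is an anonymous and acyclic CCR that satisfies all five axioms, as well as $r$-Responsiveness.
\item\label{Main2} If $r<\rho(m,n)$, and $f$ satisfies IIA, Pareto, and $r$-Tie Break and has no defeat tour in any profile, then $f$ has a vetoer. Moreover, no other voter has a veto on any arc.
\end{enumerate}
\end{theorem}

Since Availability excludes defeat tours, the two parts yield the first assertion. For $n=100$, the threshold grows as follows:
\begin{center}
\begin{tabular}{c|cccccccc}
$m$ & 3 & 4 & 5 & 6 & 10 & 20 & 100 & $>100$\\\hline
$\rho(m,100)$ & 33 & 50 & 60 & 67 & 80 & 90 & 98 & 99
\end{tabular}
\end{center}

Part \ref{Main1} follows from Lemma \ref{QuotaAcyclic} and Propositions \ref{QuotaStandard} and \ref{QuotaResponsive}. For the rest of this section, let $f$ be as in part \ref{Main2}. As $r$-Tie Break gets weaker when $r$ increases, we may assume $r=\rho(m,n)-1$. Put
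\[s=n-r=\lfloor n/m\rfloor+\lceil n/m\rceil+1\quad\text{and}\quad t=\lfloor s/2\rfloor .\]
Then $2\leq s<n$, and
\begin{equation}\label{Key}
n\leq (m-2)t+s-1.
\end{equation}
Indeed, if $n=mk$, then $s=2k+1$, and the right side of (\ref{Key}) is $mk$. If $mk<n<m(k+1)$, then $s=2k+2$, and the right side is $m(k+1)-1$. Since $t\leq s-1$ and $t\leq s/2$, we also have
\begin{equation}\label{Slack}
(m-1)(s-1)\geq n\quad\text{and}\quad ms\geq 2n.
\end{equation}

Section \ref{Overruled} translates the axioms into properties of families of coalitions. Section \ref{PartitionSection} shows that without a vetoer, these families yield a certain partition of the electorate. Section \ref{NoPartition} shows that no such partition exists, and Section \ref{Finish} completes the proof. Throughout, the parts of a partition may be empty.

\subsection{Overruled coalitions}\label{Overruled}

\begin{definition}
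A set $B\subseteq V$ is \textit{overruled on} $e=(x,y)$ if $x$ defeats $y$ whenever the voters in $B$ oppose $e$ and all other voters support $e$. Let $\Ov_e$ be the family of such sets, and let $\K_e$ be the family of all subsets of members of $\Ov_e$. A set is \textit{hereditary on} $e$ if all of its subsets belong to $\Ov_e$.
\end{definition}

By IIA, one profile suffices to decide whether $B\in\Ov_e$. By Pareto, the empty set is hereditary on every arc. Since $f$ need not be monotonic, $\K_e$ may be larger than $\Ov_e$.

\begin{lemma}\label{TieLem}
Let $e$ be an arc, and let $A,B\subseteq V$ be disjoint with $|A|+|B|\leq s$. Then at least one of the following holds:
\[A\in\Ov_e,\qquad V\setminus B\in\Ov_e,\qquad B\in\Ov_{\bar e},\qquad V\setminus A\in\Ov_{\bar e}.\]
In particular, $A\in\K_e$ or $B\in\K_{\bar e}$.
\end{lemma}

\begin{proof}
Let $e=(x,y)$. Take profiles $\Pf$ and $\Pf'$ of linear ballots in which the sets of voters opposing $e$ are $V\setminus B$ and $A$, respectively. At least $n-s=r$ voters lie outside $A\cup B$, so $\Pf'$ is an $r$-reversal of $\Pf$ toward $x$ and against $y$. Hence $x$ and $y$ are not tied in both profiles. A defeat in $\Pf$ gives the second or third alternative, and a defeat in $\Pf'$ gives the first or fourth. The final claim follows because $A\subseteq V\setminus B$ and $B\subseteq V\setminus A$.
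\end{proof}

\begin{lemma}\label{TourLem}
Let $\Gamma$ be a tour.
\begin{enumerate}
\item\label{Tour1} If sets $F_e\in\Ov_e$ for $e\in\Gamma$ cover $V$, then some voter belongs to all of them.
\item\label{Tour2} If sets $B_e\in\K_e$ for $e\in\Gamma$ cover $V$, then no $B_e$ is hereditary on $e$.
\item\label{Tour3} If $e,e'\in\Gamma$ are distinct, $B\in\K_e$, and $B'\in\K_{e'}$, then $B\cup B'\neq V$.
\end{enumerate}
\end{lemma}

\begin{proof}
For part \ref{Tour1}, suppose no voter belongs to all the sets. By Lemma \ref{Realize}, there is a profile in which each $e\in\Gamma$ is opposed by exactly $F_e$ and supported by everyone else. Then $\Gamma$ is a defeat tour, a contradiction.

For part \ref{Tour2}, suppose $B_{e_0}$ is hereditary on $e_0$. For $e\neq e_0$, enlarge $B_e$ to some $F_e\in\Ov_e$. Let $F_{e_0}$ consist of the voters in $B_{e_0}$ who belong to none of these sets. Then $F_{e_0}\in\Ov_{e_0}$, and the sets $F_e$ cover $V$ with no common voter, contradicting part \ref{Tour1}.

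For part \ref{Tour3}, put the empty set on the remaining $m-2\geq 1$ arcs and apply part \ref{Tour2}.
\end{proof}

\subsection{A partition theorem}\label{PartitionSection}

This subsection is purely combinatorial and uses only that $m\geq 3$, $2\leq s\leq n$, and (\ref{Key}) holds. A \textit{complex} is a family of subsets of $V$ that contains $\varnothing$ and is closed under taking subsets. Given a complex $\K_e$ for each arc $e$, a \textit{tour partition} consists of a tour $\Gamma$ and a partition $(B_e)_{e\in\Gamma}$ of $V$ with $B_e\in\K_e$ for all $e\in\Gamma$.

\begin{theorem}\label{Partition}
Suppose the complexes $\K_e$ satisfy the following:
\begin{enumerate}
\item[K1.] for every arc $e$ and all disjoint $A,B\subseteq V$ with $|A|+|B|\leq s$, we have $A\in\K_e$ or $B\in\K_{\bar e}$;
\item[K2.] for every voter $i$, there is an arc $e$ with $\{i\}\in\K_e$.
\end{enumerate}
Then there is a tour partition.
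\end{theorem}

The proof uses three classical tools. The first is the theorem of R\'edei \citeyearpar{Redei1934} that every finite tournament has a directed path visiting each vertex exactly once. The second is the marriage theorem of Hall \citeyearpar{Hall1935}, in the following form (match the voters to $c_e$ copies of each $e$).

\begin{lemma}[\citealt{Hall1935}]\label{Hall}
For each arc $e$ of a tour, let $\Phi_e\subseteq V$, and let $c_e$ be a nonnegative integer. Suppose every nonempty $Z\subseteq V$ satisfies $\sum_{e\,:\,Z\not\subseteq\Phi_e}c_e\geq|Z|$. Then there is a partition $(B_e)$ of $V$ with $B_e\cap\Phi_e=\varnothing$ and $|B_e|\leq c_e$ for all $e$.
\end{lemma}

The third is the shifting technique of Erd\H{o}s, Ko, and Rado \citeyearpar{EKR1961} (see \citealt{Frankl1987}). It lets us assume that the voters are ordered by blocking power in the same way on every arc, with voter $1$ the strongest. We prove the version we need in Appendix \ref{Proofs}.

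\begin{lemma}\label{Shift}
If the complexes $\K_e$ satisfy K1, then there are complexes $\K^*_e$ satisfying K1 such that:
\begin{enumerate}
\item\label{Shift1} if $\K_e$ contains every singleton, then so does $\K^*_e$;
\item\label{Shift2} if $T\in\K^*_e$, $S\subseteq V$, and there is an injection $g:S\to T$ with $g(v)\leq v$ for all $v\in S$, then $S\in\K^*_e$;
\item\label{Shift3} if the complexes $\K^*_e$ have a tour partition, then so do the complexes $\K_e$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{Partition}]
First suppose that every arc $e$ has a voter $i_e$ with $\{i_e\}\notin\K_e$. Since $s\geq 2$, K1 gives $i_e=i_{\bar e}$. It also shows that $\K_e$ contains every set of at most $s-1$ voters that omits $i_e$. By K2, the voters $i_e$ are not all the same. Hence there are distinct candidates $x,y,z$ with $i_{(x,y)}\neq i_{(y,z)}$. Take a tour containing these two arcs, and apply Lemma \ref{Hall} with $\Phi_e=\{i_e\}$ and $c_e=s-1$. A singleton $Z$ differs from $\Phi_e$ for one of the two arcs. For larger $Z$, the sum is $m(s-1)\geq n$. So we obtain a tour partition.

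From now on, suppose that some arc $(x^*,z)$ has a complex containing every singleton. By Lemma \ref{Shift}, we may assume that the complexes also have the closure property in part \ref{Shift2} of that lemma. We will choose a tour together with a \textit{template} $T_e\in\K_e$ for each of its arcs, and then turn the templates into a partition.

\textit{Step 1: the templates.} Write $[p]=\{1,\dots,p\}$. For $0\leq a\leq s$, split $[s]$ into a set $O_a$ of size $a$ and a set $E_{s-a}$ of size $s-a$. To do so, deal out $1,2,\dots,s$ alternately to the two sets, starting with $O_a$ and skipping a set once it is full. For example, if $s=7$, then $O_2=\{1,3\}$ and $E_5=\{2,4,5,6,7\}$. For all $p$,
\begin{equation}\label{Density}
|O_a\cap[p]|\geq\min(a,\lceil p/2\rceil)\quad\text{and}\quad|E_b\cap[p]|\geq\min(b,\lfloor p/2\rfloor).
\end{equation}
By K1, for every arc $e$ and every $a$, either $O_a\in\K_e$ or $E_{s-a}\in\K_{\bar e}$.

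\textit{Step 2: the tour.} For $x\neq z$, let $a(x)$ be the largest $a\leq s-1$ with $O_a\in\K_{(x,z)}$. Since $O_1=\{1\}$, we have $a(x^*)\geq 1$. Give the arc $(x,z)$ the template $O_{a(x)}$, and give $(z,x)$ the template $E_{s-1-a(x)}$. The latter belongs to $\K_{(z,x)}$: it is empty if $a(x)=s-1$, and otherwise $O_{a(x)+1}\notin\K_{(x,z)}$.

Next we define a tournament on $X\setminus\{z\}$. Given two candidates in this set, name them $x$ and $y$ so that $a(x)\geq a(y)$, and let $d=t+a(x)-a(y)\geq 1$.
\begin{itemize}
\item If $d\leq s$ and $O_d\in\K_{(x,y)}$, put $(x,y)$ in the tournament, with template $O_d$.
\item Otherwise put $(y,x)$ in the tournament, with template $E_{s-d}$ if $d\leq s$ and template $\varnothing$ if $d>s$.
\end{itemize}
Each template belongs to the complex of its arc. In the second case, its size is at least $s-d\geq t+a(y)-a(x)$, because $s\geq 2t$. Thus every arc $(u,w)$ of the tournament has a template of size at least $t+a(u)-a(w)$.

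By R\'edei's theorem, the tournament has a directed path $x_1,\dots,x_{m-1}$ through all of its vertices. Let $\Gamma$ be the tour that runs from $z$ to $x_1$, along this path, and back to $z$. The sizes of its templates telescope:
\begin{equation}\label{Total}
\sum_{e\in\Gamma}|T_e|\geq\big(s-1-a(x_1)\big)+\big((m-2)t+a(x_1)-a(x_{m-1})\big)+a(x_{m-1})=(m-2)t+s-1\geq n.
\end{equation}
Moreover, some template on $\Gamma$ has the form $O_a$ with $a\geq 1$. If $a(x_{m-1})\geq 1$, this is true of the template of $(x_{m-1},z)$. Otherwise, as $a(x^*)\geq 1$, there is a $k$ with $a(x_k)>a(x_{k+1})$. Then $(x_k,x_{k+1})$ entered the tournament under the first case above. Fix one such template and call it \textit{special}.

\textit{Step 3: the partition.} We claim that for every $p\in[n]$,
\begin{equation}\label{Count}
\sum_{e\in\Gamma}|T_e\cap[p]|\geq p.
\end{equation}
Let $h=\lfloor p/2\rfloor$, and call a template \textit{large} if it has more than $h$ elements. By (\ref{Density}), a template that is not large is contained in $[p]$.

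Suppose at most one template on $\Gamma$ is large. As it is a subset of $[s]\subseteq[n]$, it has at most $n-p$ elements outside $[p]$. So (\ref{Count}) follows from (\ref{Total}).

Suppose at least two are large. Each has at least $h$ elements in $[p]$, which proves (\ref{Count}) for even $p$. For $p=2h+1$, the special template supplies the missing element. If it is large, it has at least $h+1$ elements in $[p]$ by (\ref{Density}). If it is not large, it is a further template with at least one element in $[p]$. This proves the claim.

Now list the elements of all templates on $\Gamma$, with repetitions, as $w_1\leq w_2\leq\cdots$. By (\ref{Count}), $w_p\leq p$ for every $p\in[n]$. Put voter $p$ in $B_e$, where $e$ is the arc whose template supplied $w_p$. Then $p\mapsto w_p$ is an injection from $B_e$ to $T_e$ that never increases its argument. Hence $B_e\in\K_e$, and we have a tour partition.
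\end{proof}

\subsection{There is no tour partition}\label{NoPartition}

We return to the complexes $\K_e$ defined from $f$. If $f$ were monotonic, a tour partition would at once contradict Lemma \ref{TourLem}. In general, we must enlarge its parts to obtain overruled sets, and these may share a voter who cannot oppose every arc. The next proof overcomes this difficulty by using the reversed tour as well.

\begin{proposition}\label{NoTourPartition}
The complexes $\K_e$ defined from $f$ have no tour partition.
\end{proposition}

\begin{proof}
Suppose $(B_e)_{e\in\Gamma}$ is a tour partition. Note that the reverses of the arcs of $\Gamma$ also form a tour. By Lemma \ref{TourLem}.\ref{Tour2}, each $B_e$ has a subset $B'_e\notin\Ov_e$.

\textit{Step 1.} We claim that there are an arc $e_0\in\Gamma$ and a set $A\subseteq V\setminus B_{e_0}$ with $|A|\leq s$ such that $V\setminus A\in\Ov_{e_0}$ and every proper subset of $A$ belongs to $\Ov_{\bar e_0}$.

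Apply Lemma \ref{Hall} with $\Phi_e=B_e$ and $c_e=\max(s-|B_e|,0)$. Its hypothesis follows from (\ref{Slack}). If $Z$ is contained in no $B_e$, the sum is at least $ms-n\geq n$. If $Z\subseteq B_e$, the sum is at least $(m-1)s-(n-|B_e|)\geq|B_e|$. So there is a partition $(Y_e)_{e\in\Gamma}$ of $V$ with $Y_e\cap B_e=\varnothing$ and $|Y_e|\leq c_e$.

Consider an arc $e\in\Gamma$ such that $Y_e$ is not hereditary on $\bar e$. Then $Y_e\neq\varnothing$, so $|B_e|+|Y_e|\leq s$. Let $A$ be a minimal subset of $Y_e$ that is not in $\Ov_{\bar e}$. Lemma \ref{TieLem}, applied to $B'_e$ and $A$, gives $V\setminus A\in\Ov_e$ or $V\setminus B'_e\in\Ov_{\bar e}$. The first alternative proves the claim.

So if the claim fails, then for every $e\in\Gamma$, either $Y_e$ is hereditary on $\bar e$ or $V\setminus B'_e\in\Ov_{\bar e}$. In both cases $Y_e\in\K_{\bar e}$. By Lemma \ref{TourLem}.\ref{Tour2} for the reversed tour, no $Y_e$ is hereditary on $\bar e$. Hence $V\setminus B'_e\in\Ov_{\bar e}$ for every $e\in\Gamma$. But the sets $B'_e$ are pairwise disjoint, so any two of their complements cover $V$. This contradicts Lemma \ref{TourLem}.\ref{Tour3} and proves the claim.

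\textit{Step 2.} Let $D=V\setminus A$, let $e_1,\dots,e_{m-1}$ be the other arcs of $\Gamma$, and let $A_j=A\cap B_{e_j}$. The sets $A_j\in\K_{e_j}$ partition $A$, so together with $D\in\Ov_{e_0}$ they cover $V$. By Lemma \ref{TourLem}.\ref{Tour2}, each $A_j$ has a subset $A'_j\notin\Ov_{e_j}$. In particular, all $A_j$ are nonempty, which implies $|A_j|\leq s-1$.

Pick $v\in A_2$ and $F\in\Ov_{e_2}$ with $v\in F$. List the voters of $D\cup\{v\}$ with $v$ first, then those in $D\cap F$, and then the rest. By (\ref{Slack}),
\[\sum_{j=1}^{m-1}(s-|A_j|)=(m-1)s-|A|\geq|D|+1.\]
So we can cut the list into consecutive blocks $Z_1,\dots,Z_{m-1}$ with $|Z_j|\leq s-|A_j|$ and $v\in Z_1$. Each $Z_j$ is disjoint from $A_j$. By the order of the list, either $Z_1\subseteq F$ or $D\cap F\subseteq Z_1$.

We show that $V\setminus Z_j\notin\Ov_{e_j}$ for every $j$. Suppose otherwise.
\begin{itemize}
\item If $j\geq 2$, then $Z_j\subseteq D$. So $D$ and $V\setminus Z_j$ cover $V$, contradicting Lemma \ref{TourLem}.\ref{Tour3}.
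\item If $j=1$ and $Z_1\subseteq F$, then $V\setminus Z_1$ and $F$ cover $V$, with the same contradiction.
\item If $j=1$ and $D\cap F\subseteq Z_1$, then $D$, $V\setminus Z_1$, and $F$ cover $V$ and have no common voter. With the empty set on any remaining arcs, this contradicts Lemma \ref{TourLem}.\ref{Tour1}.
\end{itemize}
Lemma \ref{TieLem}, applied to $A'_j$ and $Z_j$, now gives $Z_j\in\Ov_{\bar e_j}$ or $V\setminus A'_j\in\Ov_{\bar e_j}$. Either way, $Z_j\in\K_{\bar e_j}$. Finally, $A\setminus\{v\}$ is hereditary on $\bar e_0$ by Step 1, and together with $Z_1,\dots,Z_{m-1}$ it covers $V$. This contradicts Lemma \ref{TourLem}.\ref{Tour2} for the reversed tour.
\end{proof}

\subsection{The vetoer}\label{Finish}

\begin{proof}[Proof of Theorem \ref{Main}.\ref{Main2}]
The complexes $\K_e$ satisfy K1 by Lemma \ref{TieLem}. By Theorem \ref{Partition} and Proposition \ref{NoTourPartition}, they violate K2. So there is a voter $i$ who belongs to no member of any $\Ov_e$. For linear ballots, this says that $i$ is a vetoer.

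For ballots with indifference, one more step is needed. Let $e$ be any arc, and let $B\subseteq V\setminus\{i\}$ with $|B|\leq s-1$. Apply Lemma \ref{TieLem} to $B$ and $\{i\}$. Two of the four alternatives would put $i$ in an overruled set, so $B\in\Ov_e$ or $V\setminus\{i\}\in\Ov_e$.

Suppose that $x$ defeats $y$ in a profile $\Pf$ in which $i$ opposes $(x,y)$. Take a tour containing $(x,y)$. We can partition $V\setminus\{i\}$ into sets $B_e\in\Ov_e$, indexed by the other $m-1$ arcs. If $V\setminus\{i\}$ is overruled on one of those arcs, use that set and the empty set elsewhere. Otherwise any partition into parts of size at most $s-1$ will do, and one exists by (\ref{Slack}).

Now let each voter compare $x$ and $y$ as in $\Pf$, and on each other arc $e$ of the tour, let the voters in $B_e$ oppose $e$ and all others support it. Voter $i$ opposes $(x,y)$ and supports the other arcs. Every other voter opposes one of the other arcs and supports the remaining $m-2\geq 1$. By Lemma \ref{Realize}, there is such a profile, and by IIA it has a defeat tour. This contradiction shows that $i$ is a vetoer.

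Finally, if a voter $j\neq i$ had a veto on an arc $e$, then $\{j\}\notin\K_e$ and $\{i\}\notin\K_{\bar e}$, contrary to K1.
\end{proof}

\begin{remark}
If $f$ satisfies $r$-Responsiveness, then the vetoer together with any $r$ other voters is decisive. For suppose they all rank $x$ above $y$. If the $r$ others reversed their preferences, the veto would still keep $y$ from defeating $x$. Reversing back shows that $x$ defeats $y$.
\end{remark}

\begin{remark}
The responsiveness axiom of \citealt{MasColell1972} also applies when a voter moves into or out of indifference. This is why their theorem covers four voters and three candidates, although $\rho(3,4)=1$. Our axioms concern only full reversals.
\end{remark}

\section{Escaping impossibility}\label{Escape}

Suppose we insist on some $r<\rho(m,n)$, which implies $n\geq 3$. Then one of the other axioms must be given up or weakened.

\subsection{Dropping an axiom}

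Any four of the five axioms are consistent. In the following examples, each ballot is first replaced by its strict version. None of the first four rules has any ties, so they satisfy $r$-Tie Break.
\begin{itemize}
\item Without IIA: rank the candidates by Borda score, breaking ties by $\lhd$.
\item Without Pareto: let the defeat relation always be $\lhd$.
\item Without Availability: use simple majority rule, breaking ties by $\lhd$.
\item Without No Vetoer: let the defeat relation be the ballot of voter $1$.
\item Without $r$-Tie Break: use $f_{q^*}$.
\end{itemize}

\subsection{Tolerating long cycles}

A less drastic option is to forbid only short defeat cycles. Theorem \ref{Main} tells us exactly how much responsiveness this buys.

\begin{corollary}\label{Short}
Let $3\leq\ell\leq m$. There is a CCR satisfying IIA, Pareto, No Vetoer, and $r$-Tie Break with no defeat cycle of length at most $\ell$ if and only if $r\geq\rho(\ell,n)$. The same holds if only defeat cycles of length exactly $\ell$ are forbidden.
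\end{corollary}

\begin{proof}
Suppose $r\geq\rho(\ell,n)$. Define $q^*$ with $\ell$ in place of $m$, and define defeat as in Definition \ref{QuotaDef}. The sum of $q^*$ over any cycle of length at most $\ell$ is less than $n$, so there is no defeat cycle of that length. The proofs of IIA, Pareto, No Vetoer, and $r$-Responsiveness are unchanged.

Conversely, suppose $r<\rho(\ell,n)$, and let $f$ satisfy IIA, Pareto, and $r$-Tie Break with no defeat cycle of length $\ell$. By IIA, $f$ induces a CCR on each set $Y$ of $\ell$ candidates, and Theorem \ref{Main}.\ref{Main2} applies to it. Let $i_Y$ be its vetoer. No other voter has a veto on an arc within $Y$, so $i_Y=i_{Y'}$ whenever $Y$ and $Y'$ share two candidates. Any two sets of size $\ell$ are linked by exchanges of one candidate at a time, each of which keeps $\ell-1\geq 2$ candidates. Hence all the voters $i_Y$ coincide, and $f$ has a vetoer.
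\end{proof}

\section{Conclusion}

Under IIA and Pareto, a rule that always leaves a candidate undefeated must either have a vetoer or tolerate ties that survive very large changes of opinion. We have found the exact size of those changes: about a fraction $1-2/m$ of the electorate. The indecisiveness of supermajority rules is therefore not a price paid for treating voters and candidates equally. Unequal treatment improves on a uniform quota by at most one voter, as in Example \ref{Ex100}, unless it goes so far as to create a vetoer.

Two questions remain. The first is to describe all rules that attain the threshold, of which Example \ref{Ex100} gives two different kinds. The second is to find the corresponding threshold when the $r$ voters may also move into or out of indifference.

\appendix

\section{Proofs for Section \ref{Threshold}}\label{Proofs}

\begin{proof}[Proof of Lemma \ref{Shift}]
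Fix voters $i<j$, and let $\tau$ be the permutation of $V$ that exchanges them. Given a complex $\K$, define $\K'$ as follows:
\begin{itemize}
\item if $S$ contains $i$ but not $j$, then $S\in\K'$ if and only if both $S$ and $\tau S$ belong to $\K$;
\item if $S$ contains $j$ but not $i$, then $S\in\K'$ if and only if at least one of $S$ and $\tau S$ belongs to $\K$;
\item if $S=\tau S$, then $S\in\K'$ if and only if $S\in\K$.
\end{itemize}
In every case, if both $S$ and $\tau S$ belong to $\K$, then $S\in\K'$, and if neither does, then $S\notin\K'$. In particular, $\K'$ contains every singleton if $\K$ does.

To see that $\K'$ is a complex, let $S\in\K'$ and $R\subseteq S$. If both $S$ and $\tau S$ belong to $\K$, then so do $R$ and $\tau R$, whence $R\in\K'$. Otherwise $S$ contains $j$ but not $i$. Then $i\notin R$, and at least one of $R$ and $\tau R$ belongs to $\K$, so again $R\in\K'$.

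Apply this operation to all the complexes $\K_e$ at once. We check that K1 is preserved. Suppose $A\notin\K'_e$ and $B\notin\K'_{\bar e}$ are disjoint with $|A|+|B|\leq s$. By symmetry, assume $i\notin A$. Then neither $A$ nor $\tau A$ belongs to $\K_e$. Also $\sigma B\notin\K_{\bar e}$ for some $\sigma\in\{\mathrm{id},\tau\}$. So $\sigma A$ and $\sigma B$ violate K1 for the original complexes.

Next, let $(B_e)_{e\in\Gamma}$ be a tour partition for the new complexes, with $j\in B_{e_0}$. Choose $\sigma\in\{\mathrm{id},\tau\}$ with $\sigma B_{e_0}\in\K_{e_0}$. For $e\neq e_0$, the set $B_e$ omits $j$, so both $B_e$ and $\tau B_e$ belong to $\K_e$. Hence $(\sigma B_e)_{e\in\Gamma}$ is a tour partition for the original complexes.

Whenever the operation changes some complex, it strictly increases $\sum_e\sum_{S\in\K_e}\sum_{v\in S}v$. So by repeating it for various pairs $i<j$, we reach complexes $\K^*_e$ that no such operation changes. They satisfy K1 and parts \ref{Shift1} and \ref{Shift3}. Each of them is closed under replacing a member of a set by a larger voter outside the set.

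For part \ref{Shift2}, write $S=\{v_1<\dots<v_k\}$ and $g(S)=\{u_1<\dots<u_k\}$. Then $g(S)\in\K^*_e$, and $u_l\leq v_l$ for each $l$. Replace $u_k$ by $v_k$, then $u_{k-1}$ by $v_{k-1}$, and so on. Each step either changes nothing or replaces a member by a larger voter outside the current set. Hence $S\in\K^*_e$.
\end{proof}

\end{document}
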